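\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}

\newcommand{\bsq}{{\vrule height .9ex width .8ex depth -.1ex }}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Pn}{{\mathcal P}_n}
\newcommand{\RT}{{\mathcal R}}

\begin{document}

\begin{center}
{\large\bf A Short Proof of the Heninger--Rains--Sloane Theorem\\[3pt]
on $n$th Roots of Generating Functions}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf Abstract}
\end{center}
Heninger, Rains and Sloane proved that (i) whether a series
$f \in 1+x\ZZ[[x]]$ has an $n$th root with integer coefficients depends only
on $f$ mod $\mu_n$, where $\mu_n := n\prod_{p\mid n}p$, and (ii) the root mod
$\mu_n/n$ and its $n$th power mod $\mu_n$ determine each other.
We obtain both results from one fact: if every prime factor of $n$ divides
$m$, then the $n$th power map sends $1+mx\ZZ[[x]]$ onto $1+mnx\ZZ[[x]]$.
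The proof is a few lines long and uses no fractional powers, valuations or
$p$-adic numbers. Its only divisibility argument is that $p\mid m$ implies
$mp\mid m^2$.

\section{Introduction}\label{SecIntro}

In 2005, following up an observation of Somos, Heninger, Rains and Sloane
\cite{HRS} showed that the theta series of $E_8$ is the eighth power of a
series with integer coefficients, and that of the Leech lattice a $24$th
power. They traced this to a general principle.
Write $\RT$ for the multiplicative group $1+x\ZZ[[x]]$ and $\Pn$ for its
subgroup of $n$th powers, and put $\mu_n := n\prod_{p\mid n}p$.
Their main theorem \cite[Theorem~1]{HRS} says that membership in $\Pn$ is
decided by the coefficients mod $\mu_n$. Its companion
\cite[Theorem~4]{HRS} says that these residues correspond exactly to the
coefficients of the root mod $\mu_n/n$.

The proof in \cite{HRS} applies Taylor's theorem to $f^{1/n}$ and shows that
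every $\mu_n^r\binom{1/n}{r}$ is an integer. This needs a bound on the
$p$-adic valuation of $r!$ when $p\mid n$, and the $p$-integrality of
$\binom{1/n}{r}$ when $p\nmid n$. The companion theorem needs a further
estimate, for the valuation of $\binom{n}{r}$.
Pomerat and Straub \cite{PS} recover the main theorem from an explicit
criterion for $p^r$th powers in $\ZZ_p[[x]]$, using the same two facts about
the binomial series. They also give a criterion based on the
Dieudonn\'e--Dwork lemma, again over $\ZZ_p$.

Our purpose is to show that none of this is needed.
Both papers also contain the easy fact that taking $p$th powers improves a
congruence by a factor of $p$ (\cite[Lemma~6]{HRS}, \cite[Lemma~2.1]{PS}).
We observe that the expansion which proves this can be solved backwards in
integers, one coefficient at a time, and that this alone gives both theorems.

The idea has two precedents. Richardson \cite[\S3]{Richardson}, extending a
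remark of Gessel for $n=3$, obtains a recurrence for the coefficients of
$(1-n^2x)^{1/n}$ by inverting the integer polynomial $(1-(1-ny)^n)/n^2$.
This is the case $m=n$ of our calculation, and leads to the modulus $n^2$
rather than $\mu_n$. Secondly, in a $p$-adic field it is classical that the
$p$th power map carries each sufficiently small group of higher units onto
another one \cite[Chap.~XIV, \S4]{SerreLF}.
Theorem~\ref{ThOnto} is an analogue for $\ZZ[[x]]$. Since we approximate in
powers of $x$ instead of powers of $p$, the prime $2$ needs no special
treatment.

Section~\ref{SecRoots} contains the whole proof, and relies on no outside
results. In Section~\ref{SecTheta} we check that Theorem~\ref{ThOnto} also
supplies the congruences needed for the application to extremal lattices.

\paragraph{Notation:}
Throughout, $m$ and $n$ are positive integers and $p$ is a prime.
Congruences between series are coefficientwise. Let
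$$
\RT_m := 1+mx\ZZ[[x]] \,.
$$
This subgroup of $\RT$ is the kernel of reduction mod $m$, so for
$f,g\in\RT$ we have $f\equiv g \pmod m$ if and only if $f/g\in\RT_m$.

\section{The $n$th power map}\label{SecRoots}

We begin by finding the image of $\RT_m$.

\begin{theorem}\label{ThOnto}
If every prime factor of $n$ divides $m$, then $g\mapsto g^n$ maps $\RT_m$
onto $\RT_{mn}$.
\end{theorem}

\paragraph{Proof.}
First let $n=p$ be a prime dividing $m$, and let
$y=y_1x+y_2x^2+\cdots\in x\ZZ[[x]]$. In the expansion of $(1+my)^p$, every
term after $1+mpy$ contains the factor $m^2y^2$. Since $mp\mid m^2$,
\begin{equation}\label{EqKey}
(1+my)^p = 1+mp\,\bigl(y+y^2Q(y)\bigr)
\end{equation}
for a polynomial $Q$ with integer coefficients, depending only on $m$ and
$p$. Because $y$ has no constant term, the coefficient of $x^k$ in
$y+y^2Q(y)$ has the form
$$
y_k+(\mbox{a polynomial over $\ZZ$ in } y_1,\ldots,y_{k-1}) \,.
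$$
Choosing the integers $y_1,y_2,\ldots$ in turn, we can give these
coefficients any integer values we please. So the series \eqref{EqKey} are
precisely the elements of $\RT_{mp}$.

In general, write $n=p_1p_2\cdots p_s$ as a product of primes, not
necessarily distinct. Each $p_i$ divides $mp_1\cdots p_{i-1}$, so the $n$th
power map is a composite of surjections
$$
\RT_m\to\RT_{mp_1}\to\RT_{mp_1p_2}\to\cdots\to\RT_{mn} \,. \qquad\bsq
$$

Taking $m=\prod_{p\mid n}p=\mu_n/n$ gives
\begin{equation}\label{EqMu}
\RT_{\mu_n}=\{\,g^n \mid g\in\RT_{\mu_n/n}\,\}\subseteq\Pn \,,
\end{equation}
from which we can read off the two theorems of \cite{HRS}.

\begin{theorem}[{\cite[Theorem~1]{HRS}}]\label{ThMain}
Suppose $f,\bar f\in\RT$ and $f\equiv\bar f \pmod{\mu_n}$.
Then $f\in\Pn$ if and only if $\bar f\in\Pn$.
\end{theorem}

\paragraph{Proof.}
The quotient $f/\bar f$ lies in $\RT_{\mu_n}$, and hence by \eqref{EqMu} in
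the group $\Pn$.~~~$\bsq$

\begin{theorem}[{\cite[Theorem~4]{HRS}}]\label{ThUnique}
For $g,h\in\RT$,
$$
g^n\equiv h^n \pmod{\mu_n}
\quad\Longleftrightarrow\quad
g\equiv h \pmod{\mu_n/n} \,.
$$
Thus for $f\in\Pn$ the solutions $g\in\RT$ of $g^n\equiv f \pmod{\mu_n}$ form
exactly one residue class mod $\mu_n/n$.
\end{theorem}

\paragraph{Proof.}
The homomorphism $u\mapsto u^n$ is injective on $\RT$, since
$(1+cx^k+\cdots)^n=1+ncx^k+\cdots$. So by \eqref{EqMu},
$(g/h)^n\in\RT_{\mu_n}$ if and only if $g/h\in\RT_{\mu_n/n}$.~~~$\bsq$

\paragraph{An example.}
For $n=4$ the chain is $\RT_2\to\RT_4\to\RT_8$, and \eqref{EqKey} reads
$$
(1+2y)^2=1+4(y+y^2)\,,\qquad (1+4z)^2=1+8(z+2z^2)\,.
$$
The theta series of $D_4$ is $1+8w$, with $w=3x^2+3x^4+12x^6+3x^8+\cdots$.
Solving first $z=w-2z^2$ and then $y=z-y^2$ term by term, with no divisions,
we find
\begin{eqnarray*}
z &=& 3x^2-15x^4+192x^6-2751x^8+\cdots \,,\\
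y &=& 3x^2-24x^4+336x^6-5343x^8+\cdots \,.
\end{eqnarray*}
The fourth root is $1+2y=1+6x^2-48x^4+672x^6-10686x^8+\cdots$, in agreement
with \cite[\S3]{HRS}.

\section{Theta series of extremal lattices}\label{SecTheta}

Let $\Lambda$ be an even unimodular lattice of dimension $d=8t$, with theta
series $\Theta_\Lambda:=\sum_{u\in\Lambda}x^{u\cdot u}$, and put
$a:=\lfloor d/24\rfloor$. Hecke's theorem (\cite[Chap.~7]{SPLAG},
\cite[Chap.~VII]{SerreCA}) states that
\begin{equation}\label{EqHecke}
\Theta_\Lambda=\psi^t+\sum_{i=1}^{a}c_i\,\psi^{t-3i}\Delta^i
\end{equation}
for some constants $c_i$, where
$$
\psi:=1+240\sum_{k\ge1}\frac{k^3x^{2k}}{1-x^{2k}}\in\RT_{240}\,,\qquad
\Delta:=x^2\prod_{k\ge1}(1-x^{2k})^{24}\in x^2\RT \,.
$$
The lattice is {\em extremal} if it has no nonzero vectors of norm
$u\cdot u\le 2a$.

The deduction below follows \cite{HRS}, except that Theorem~\ref{ThOnto} now
serves both for raising to a power and for extracting the root.

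\begin{theorem}[{cf.\ \cite[Theorem~7]{HRS}}]\label{ThTheta}
Let $\Lambda\subset\RR^d$ be even, unimodular and extremal, and let $n$ be
the largest divisor of $d$ with no prime factor greater than $5$. Then
$\Theta_\Lambda=g^n$ for some $g\in\RT_{30}$. In particular
$\Theta_\Lambda\in\Pn$.
\end{theorem}

\paragraph{Proof.}
The integer $n/8$ divides $t$, and its prime factors divide $240$.
By Theorem~\ref{ThOnto}, $\psi^{n/8}$ lies in $\RT_{30n}$, and therefore so
does $\psi^t$. Suppose that $1\le i\le a$ and that $c_1,\ldots,c_{i-1}$ lie
in $30n\ZZ$. The coefficient of $x^{2i}$ in \eqref{EqHecke} is $0$ on the
left, and is $c_i$ plus a multiple of $30n$ on the right. By induction every
$c_i$ lies in $30n\ZZ$. Hence $\Theta_\Lambda\in\RT_{30n}$, and
Theorem~\ref{ThOnto} with $m=30$ provides $g$.~~~$\bsq$

\medskip
The cases $d=8$ and $d=24$ are the statements about $E_8$ and the Leech
lattice with which we began.

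\begin{thebibliography}{9}

\bibitem{SPLAG}
J.~H. Conway and N.~J.~A. Sloane,
{\em Sphere Packings, Lattices and Groups},
3rd ed., Springer, New York, 1999.

\bibitem{HRS}
N. Heninger, E.~M. Rains and N.~J.~A. Sloane,
On the integrality of $n$th roots of generating functions,
{\em J. Combin. Theory Ser. A} {\bf 113} (2006), 1732--1745;
arXiv:math/0509316.

\bibitem{PS}
J. Pomerat and A. Straub,
Criteria for the integrality of $n$th roots of power series,
{\em Acta Arith.} {\bf 215} (2024), 1--10;
arXiv:2406.12010.

\bibitem{Richardson}
T.~M. Richardson,
The super Patalan numbers,
arXiv:1410.5880, 2014.

\bibitem{SerreCA}
J.-P. Serre,
{\em A Course in Arithmetic},
Springer, New York, 1973.

\bibitem{SerreLF}
J.-P. Serre,
{\em Local Fields},
Springer, New York, 1979.

\end{thebibliography}

\end{document}
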